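# Polynomial neighborhoods of coisotropic submanifolds in Jacobi manifolds

Claude

*Autonomous unpublished manuscript*

## Abstract

The $L_\infty[1]$-algebra of a coisotropic submanifold $S$ of a Jacobi manifold is known to control the non-formal deformations of $S$ when the Jacobi structure is fiber-wise entire. We show that this hypothesis can be arranged, by a choice of fat tubular neighborhood, if and only if the structure can be made fiber-wise meromorphic near the points where $S$ is not transverse to the characteristic leaves.

If $S$ is transverse to the leaves, as always happens in contact, symplectic and locally conformal symplectic manifolds, no hypothesis remains. In this case the Jacobi structure can even be made fiber-wise polynomial near $S$, so that only finitely many multi-brackets are non-zero. If moreover the twisted conormal bundle carries a Haefliger structure, for instance if the normal bundle is trivial, four brackets suffice in every dimension and codimension. An example shows that two do not.

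## Introduction

This paper studies how simple the $L_\infty[1]$-algebra of a coisotropic submanifold can be made by choosing the tubular neighborhood well.

The algebra was constructed by Oh–Park [OP] for symplectic manifolds, by Cattaneo–Felder [CF] for Poisson manifolds, and by Lê–Oh [LO] for locally conformal symplectic (lcs) manifolds. Lê–Oh–Tortorella–Vitagliano [LOTV] and Tortorella [T] extended it to Jacobi manifolds. They proved that it controls formal deformations, and that it controls non-formal ones when the Jacobi structure is fiber-wise entire. Some hypothesis is needed, because the algebra only sees the infinite jet of the structure along $S$.

So far the hypothesis has been examined in Gotay's local model [Go] and in its analogue for regular coisotropic submanifolds of contact manifolds. These models generally have infinitely many multi-brackets, and their Maurer–Cartan series is a geometric series in a curvature form. It converges for small sections (Schätz–Zambon [SZ]), and Geudens [G2] has recently described the smallness by a spectral radius. The higher brackets vanish when the characteristic foliation has an involutive complement [OP, T]. Related algebras with few brackets live on other complexes. Examples are the BFV-complex [T] and the Koszul algebra of a presymplectic form (see [GT]). Here we keep the original complex and the original construction, and we change only the neighborhood.

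Our first main result, Theorem 2.1, concerns an arbitrary closed coisotropic submanifold. It gives a necessary and sufficient condition for the existence of a fiber-wise entire neighborhood. The condition only involves the locus where $S$ is not transverse to the characteristic leaves. The key observation is that a fat tubular neighborhood may rescale the line bundle, and a suitable rescaling clears denominators.

Our second main result bounds the number of multi-brackets when $S$ is transverse to the leaves. Theorem 3.1 gives a bound that is linear in the dimension. Theorem 3.2 gives the bound $4$ under a topological assumption, which holds for all hypersurfaces and for all submanifolds with trivial normal bundle. Its proof replaces an involutive complement, which need not exist, by a rapidly oscillating complement whose curvature has rank at most two. Both theorems are new, as far as we know, already for symplectic manifolds.

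By Proposition 4.1, the optimal constant in Theorem 3.2 is $3$ or $4$. We do not determine which, nor whether a bound independent of the dimension holds without the topological assumption.

The paper is organized as follows. Section 1 collects preliminaries. Section 2 treats fiber-wise entire neighborhoods, and Section 3 the transverse case. Section 4 gives two examples with lower bounds.

## 1. Preliminaries

In this section we recall the results of [T] that we need, and we fix conventions on Poissonization and Dirac structures.

### 1.1. The $L_\infty[1]$-algebra and fiber-wise entireness

Let $(M,L,J)$ be a smooth Jacobi manifold with characteristic distribution $\mathcal K$. Let $S\subset M$ be a closed, not necessarily compact, coisotropic submanifold of codimension $k$. Put $\ell=L|_S$, and let $\pi:NS\to S$ be the normal bundle.

A *fat tubular neighborhood* is an embedding of line bundles $\tau:\pi^*\ell\to L$ that covers an open embedding $NS\to M$ and is the identity on $\ell$. Through $\tau$ we regard $J$ as a Jacobi structure on $\pi^*\ell$. The multi-brackets on $\Gamma(\wedge^\bullet(NS\otimes\ell^*)\otimes\ell)[1]$ are
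$$\mathfrak m_n(\xi_1,\dots,\xi_n)=P[\![\cdots[\![J,I\xi_1]\!],\dots,I\xi_n]\!].$$
Here $I$ is the vertical, fiber-wise constant extension, and $P$ is restriction to $S$ followed by the normal projection. The $\mathfrak m_n$ only depend on the germ of $\tau$ along $S$. Every such germ comes from a fat tubular neighborhood, as one sees by shrinking the fibers away from the zero section.

**Definition 1.1.** A function on $NS$ is *fiber-wise entire* if it extends to a smooth function on $NS\otimes\mathbb C$ that is holomorphic on the fibers. A bi-derivation is *fiber-wise polynomial* (resp. *entire*) if its components are so, in vector bundle coordinates and a fiber-wise constant frame of $\pi^*\ell$.

We call $J$ *rational* (resp. *meromorphic*) *over* an open set $O\subset S$ if, locally over $O$ and near the zero section, $J=J'/Q$. Here $J'$ and $Q$ are fiber-wise polynomial (resp. entire), and $Q=1$ on the zero section.

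Our notion of entireness implies that of [T], and it guarantees that Taylor series converge on whole fibers.

**Theorem 1.2** ([T, Sections 3.4–3.8]).

1. *The $L_\infty$-isomorphism class of $\{\mathfrak m_n\}$ does not depend on $\tau$.*
2. *A section $s\in\Gamma(NS)$ is coisotropic iff $P(\exp I(-s)_*J)=0$. The series $MC(-s)=\sum_{n\ge1}\frac1{n!}\mathfrak m_n(-s,\dots,-s)$ is the Taylor series at $t=0$ of $t\mapsto P(\exp I(-ts)_*J)$, evaluated at $t=1$.*
3. *Let $J$ be fiber-wise entire. Then $MC(-s)$ converges for all $s$, and it vanishes iff $s$ is coisotropic. If $S$ is also compact, Hamiltonian equivalence of coisotropic sections corresponds to gauge equivalence of Maurer–Cartan elements.*

### 1.2. Poissonization and weights

Let $\widetilde M=L^*\smallsetminus\mathbf 0$, and let $\mathcal E$ be the generator of its $\mathbb R^\times$-action. We call a function or a form *homogeneous* if it has degree $1$ for this action. Sections of $L$ are homogeneous functions, and $J$ is a Poisson bivector $\Pi$ of degree $-1$ [DLM]. The submanifold $\widetilde S=\ell^*\smallsetminus\mathbf 0$ is coisotropic. Its normal bundle is $\widetilde N=\widetilde S\times_SNS$, whose projection we again denote by $\pi$.

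Fat tubular neighborhoods are the equivariant open embeddings $\widetilde N\to\widetilde M$ fixing $\widetilde S$ pointwise. A *change of neighborhood* is a germ along $\widetilde S$ of an equivariant diffeomorphism of $\widetilde N$ fixing $\widetilde S$ pointwise. All neighborhoods of $\widetilde S$ are taken to be invariant.

In vector bundle coordinates on $\widetilde N$, give *weight* $1$ to the fiber coordinates $y$ and weight $-1$ to $\partial/\partial y$. Give weight $0$ to functions on $\widetilde S$ and to the remaining coordinate vector fields. This grading does not depend on the coordinates, and $\mathcal E$ has weight $0$.

By the coordinate formulas of [T, Section 3.3], $\mathfrak m_n$ determines, and is determined by, the part of weight $n-2$ of the Taylor series of $\Pi$ along $\widetilde S$. In particular,
$$\Pi\text{ is polynomial of weight}\le w\text{ near }\widetilde S\quad\Longrightarrow\quad\mathfrak m_n=0\text{ for }n>w+2.\tag{1.1}$$

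**Definition 1.3.** The *tangency locus* of $S$ is the closed set
$$\Sigma=\{x\in S: T_xS+\mathcal K_x\ne T_xM\}.$$
We call $S$ *transverse* if $\Sigma=\varnothing$.

In a contact, lcs or symplectic manifold, $\mathcal K=TM$. So every coisotropic submanifold, regular or not, is transverse.

The image of $\Pi^\sharp$ projects onto $\mathcal K$, and $\mathcal E$ is tangent to $\widetilde S$. Hence $T\widetilde S+\operatorname{im}\Pi^\sharp=T\widetilde M$ exactly over $S\smallsetminus\Sigma$.

### 1.3. Two lemmas on Dirac structures

We put $\Pi^\sharp\xi=\Pi(\xi,-)$ and identify $\Pi$ with its graph $\{(\Pi^\sharp\xi,\xi)\}$. A map $f$ is *transverse to* $\Pi$ if $\operatorname{im}df+\operatorname{im}\Pi^\sharp$ is the whole tangent space at each point. In that case
$$f^!\Pi=\{(X,f^*\xi):df(X)=\Pi^\sharp\xi\}$$
is a Dirac structure. The gauge transform of a Dirac structure $\mathfrak L$ by a closed $2$-form $B$ is $\mathfrak L^B=\{(X,\xi+\iota_XB):(X,\xi)\in\mathfrak L\}$.

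The next two lemmas are standard tools in normal form theory around transversals (see [BLM, FM, Sc]).

**Lemma 1.4.** *Let $f_t:Y\to\widetilde M$, $t\in[0,1]$, be a smooth family of maps transverse to $\Pi$. Suppose $\partial_tf_t=\Pi^\sharp\eta_t$ for a smooth family $\eta_t\in\Gamma(f_t^*T^*\widetilde M)$. Then $f_1^!\Pi=(f_0^!\Pi)^{d\beta}$, where $\beta=\int_0^1\eta_t\circ df_t\,dt$.*

*Proof.* Let $f:Y\times[0,1]\to\widetilde M$ be the total map. Then $f^!\Pi$ has the section $(\partial_t,\eta\circ df)$. The form $\eta\circ df$ has no $dt$-component, since $\Pi$ is skew.

Regard $b=\int_0^t\eta_s\circ df_s\,ds$ as a $1$-form on $Y\times[0,1]$. Then $\iota_{\partial_t}db=\eta\circ df$. So the Dirac structure $(f^!\Pi)^{-db}$ contains $(\partial_t,0)$, and it is therefore invariant under the flow of $\partial_t$. Compare its pull-backs to $t=0$ and $t=1$. ∎

**Lemma 1.5** (Moser's lemma, see [FM]). *Let $\mathfrak L$ be a Dirac structure and $\alpha_t$ a smooth family of $1$-forms such that each $\mathfrak L^{d\alpha_t}$ is a Poisson structure $\Pi_t$. Then the flow of $-\Pi_t^\sharp(\partial_t\alpha_t)$, where defined, carries $\Pi_0$ to $\Pi_t$.*

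We will apply this near $\widetilde S$, with $\Pi_t$ of degree $-1$ and with $\alpha_t$ homogeneous and zero at the points of $\widetilde S$. The time-one flow is then a change of neighborhood.

## 2. Fiber-wise entire neighborhoods

In this section $S$ is an arbitrary closed coisotropic submanifold. We state the existence criterion, develop two tools, and then prove it.

### 2.1. Existence of entire neighborhoods: the statements

**Theorem 2.1.** *Let $S$ be a closed coisotropic submanifold with tangency locus $\Sigma$.*

1. *There is a fat tubular neighborhood in which $J$ is fiber-wise entire iff there is one in which $J$ is meromorphic over a neighborhood of $\Sigma$.*
2. *There is a fat tubular neighborhood in which $J$ is fiber-wise polynomial near $S$ iff there is one in which $J$ is rational over a neighborhood of $\Sigma$. If $S$ is compact, the resulting $L_\infty[1]$-algebra has finitely many non-zero multi-brackets.*

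Taking $\Sigma=\varnothing$ and applying Theorem 1.2(3) gives the following.

**Corollary 2.2.** *Every closed transverse coisotropic submanifold of a smooth Jacobi manifold has a fat tubular neighborhood in which $MC(-s)$ converges for all $s\in\Gamma(NS)$, and vanishes iff $s$ is coisotropic. If $S$ is compact, Hamiltonian equivalence corresponds to gauge equivalence.*

**Example 2.3.** Suppose $\Sigma$ is finite and that, around each of its points, $J$ has regular rational coefficients in some chart and frame. The latter holds, for instance, in every regular Poisson manifold. Choose a metric on $M$ and a connection on $L$ that are the standard ones in these charts and frames near $\Sigma$.

The normal exponential map and parallel transport give a germ of fat tubular neighborhood. Near $\Sigma$ it has the form $(x,y)\mapsto x+y$, so $J$ is rational there by Cramer's rule. Thus both parts of Theorem 2.1 apply. The same argument works for arbitrary $\Sigma$ when a single such chart covers $M$, as for the dual of a Lie algebra.

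**Remark 2.4.** A condition at $\Sigma$ is needed, as observed by Schätz (see the introduction of [SZ]). For $S=\{0\}$ in $(\mathbb R^2,e^{-1/|x|^2}\partial_1\wedge\partial_2)$ all multi-brackets vanish, but no other point is coisotropic.

### 2.2. Clearing denominators

**Lemma 2.5.** *Let $Q\in C^\infty(NS)$ satisfy $Q|_S=1$. Suppose $\Pi=\Pi'/Q$ on a neighborhood of $\widetilde S$ where $Q>0$. Composing $\tau$ with multiplication by $Q^2$ replaces $\Pi$ there by*
$$Q\,\Pi'+2\,\mathcal E\wedge\Pi'^\sharp(dQ).\tag{2.1}$$

*Proof.* Composing with multiplication by a function $g$ is a conformal change in the sense of [DLM]. The new bracket of two homogeneous functions is
$$g^{-1}\{g\lambda,g\mu\}=g\{\lambda,\mu\}+\lambda\{g,\mu\}-\mu\{g,\lambda\}.$$
We have $\mathcal E\lambda=\lambda$, and the differentials of homogeneous functions span $T^*\widetilde N$. So the new bivector is
$$g\,\Pi+\mathcal E\wedge\Pi^\sharp(dg).\tag{2.2}$$
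Now put $g=Q^2$. ∎

### 2.3. Localization at the tangency locus

Fix a fat tubular neighborhood. Let $\chi:S\to[0,1]$ be smooth and equal to $1$ near $\Sigma$. Let $\kappa:\widetilde N\to\widetilde N$ be fiber-wise multiplication by $\chi$.

**Lemma 2.6.** *A change of neighborhood transforms $\Pi$ into $(\kappa^!\Pi)^{d\beta}$, where $\beta$ is a homogeneous $1$-form vanishing at the points of $\widetilde S$.*

*Proof.* Let $\kappa_t$ be multiplication by $t+(1-t)\chi$, so that $\kappa_0=\kappa$ and $\kappa_1=\mathrm{id}$. Each $\kappa_t$ is transverse to $\Pi$ along $\widetilde S$. Indeed, it is the identity near $\Sigma$, and elsewhere the image of its differential contains $T\widetilde S$.

Hence the bundle map $(V,\eta)\mapsto d\kappa_t(V)+\Pi^\sharp\eta$ is surjective near $\widetilde S$, for all $t\in[0,1]$. Choose a right inverse, smooth in $t$, after passing to the quotient by $\mathbb R^\times$. Applying it to $\partial_t\kappa_t$ gives
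$$\partial_t\kappa_t=d\kappa_t(V_t)+\Pi^\sharp\eta_t,$$
with $V_t$ invariant and $\eta_t$ homogeneous. Both vanish along $\widetilde S$, because $\partial_t\kappa_t$ does.

The flow $\psi_t$ of $-V_t$ therefore consists of changes of neighborhood. The maps $f_t=\kappa_t\circ\psi_t$ are transverse to $\Pi$ and satisfy $\partial_tf_t=\Pi^\sharp(\eta_t\circ\psi_t)$. Since $f_0=\kappa$ and $f_1=\psi_1$, Lemma 1.4 gives $\psi_1^*\Pi=(\kappa^!\Pi)^{d\beta}$ with $\beta$ as required. ∎

**Proposition 2.7.** *Suppose $J$ is rational (resp. meromorphic) over a neighborhood $O$ of $\Sigma$. After a change of neighborhood it is so over all of $S$.*

*Proof.* Take $\chi$ supported in $O$ and apply Lemma 2.6. Let $\alpha$ be a homogeneous, fiber-wise polynomial $1$-form with the same $1$-jet as $\beta$ along $\widetilde S$. One obtains it by truncating the coefficients of $\beta$ in charts and using a partition of unity on $S$.

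The Dirac structures $(\kappa^!\Pi)^{d(\beta+t(\alpha-\beta))}$ agree along $\widetilde S$, so all of them are Poisson near $\widetilde S$. By Lemma 1.5 we may pass to $\Pi_1=(\kappa^!\Pi)^{d\alpha}$.

By definition, $\Pi_1^\sharp\zeta=X$, where $(X,\xi)$ solves the square linear system
$$d\kappa(X)-(\Pi^\sharp\circ\kappa)\,\xi=0,\qquad\kappa^*\xi+\iota_Xd\alpha=\zeta.$$
This system is invertible along $\widetilde S$. Indeed, $\zeta=0$ forces $X=0$ because $\Pi_1$ is a bivector, and then $\xi=0$ by transversality.

Over $O$ the coefficients of the system are rational (resp. meromorphic). Over $S\smallsetminus\operatorname{supp}\chi$ they are polynomial, because there $\kappa$ is the projection onto the zero section. Cramer's rule, in a local frame of $\ell$, completes the proof. ∎

### 2.4. Existence of entire neighborhoods: the proof

*Proof of Theorem 2.1.* The "only if" parts are trivial. For the converses, Proposition 2.7 lets us assume that $J$ is rational (resp. meromorphic) over $S$.

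Choose a locally finite cover $\{U_i\}$ of $S$ with local denominators $Q_i$. Choose functions $\rho_i$ supported in $U_i$ such that the interiors of the sets $\{\rho_i=1\}$ cover $S$. The function
$$Q=\prod_i\bigl(1+\rho_i(Q_i-1)\bigr)$$
is fiber-wise polynomial (resp. entire), equals $1$ on $S$, and is locally divisible by some $Q_i$. So $\Pi=\Pi'/Q$ near $\widetilde S$, with $\Pi'$ fiber-wise polynomial (resp. entire). The local expressions for $\Pi'$ agree on overlaps by analytic continuation along the fibers.

In the rational case, (2.1) is polynomial. Its weight is bounded if $S$ is compact. Together with (1.1), this proves (2).

For (1) we must also make the rescaling valid on whole fibers. Choose a metric on $NS$ such that $\Pi=\Pi'/Q$ and $Q>0$ on the unit ball bundle. Put
$$\varphi(y)=h(|y|^2)\,y,\qquad h(z)=\int_0^1e^{-zt^2}dt.$$
Then $|\varphi(y)|=\int_0^{|y|}e^{-t^2}dt<1$. So $\varphi$ is a fiber-wise entire open embedding of $NS$ into the unit ball bundle. Its Jacobian determinant $\delta=h(|y|^2)^{k-1}e^{-|y|^2}$ is entire, positive, and equal to $1$ on $S$.

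Lift $\varphi$ to $\widetilde N=\widetilde S\times_SNS$. By Cramer's rule,
$$\varphi^*\Pi=\Pi''/Q'',\qquad Q''=\delta^2\,(Q\circ\varphi),$$
with $\Pi''$ fiber-wise entire. The function $Q''$ is entire and positive on all of $NS$. So Lemma 2.5 applies globally, and it produces a fiber-wise entire structure. ∎

## 3. The transverse case

In this section $S$ is transverse. We recall the local model determined by a complement to the characteristic foliation, construct complements with very degenerate curvature, and deduce bounds on the number of multi-brackets.

### 3.1. The number of multi-brackets: the statements

Define $r$ by letting $2r+2k$ be the maximal rank of $\Pi$ along $\widetilde S$. Thus $2r\le\dim M+1-2k$, with equality for contact manifolds. For symplectic manifolds, $2r=\dim M-2k$.

**Theorem 3.1.** *Every closed transverse coisotropic submanifold has a fat tubular neighborhood in which $J$ is fiber-wise polynomial near $S$ and*
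$$\mathfrak m_n=0\quad\text{for all }n>2r+1.$$

A vector bundle of rank $k$ *carries a Haefliger structure* [H] if a neighborhood of its zero section has a codimension $k$ foliation transverse to the fibers. Flat bundles do, while some bundles do not [B].

We will need this property for the twisted conormal bundle $A=N^*S\otimes\ell$. Real line bundles are flat, so it holds whenever $NS$ is flat. This covers all hypersurfaces and all regular zero sets of maps to $\mathbb R^k$.

**Theorem 3.2.** *Let $S$ be a closed transverse coisotropic submanifold such that $A$ carries a Haefliger structure. Then $S$ has a fat tubular neighborhood in which $J$ is fiber-wise polynomial near $S$ and*
$$\mathfrak m_n=0\quad\text{for all }n>4.$$
*If $M$ is a Poisson manifold, an ordinary tubular neighborhood suffices.*

In both theorems, let $U$ be a fiber-wise convex neighborhood of $S$ on which $J$ is polynomial. By Theorem 1.2(2), a section with values in $U$ is coisotropic iff the finite sum $MC(-s)$ vanishes.

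### 3.2. Jacobi thickening

By transversality, $\Pi$ pulls back to a Dirac structure $\mathfrak D$ on $\widetilde S$, and $\Pi^\sharp$ is injective on the conormal bundle of $\widetilde S$. The image of that bundle is $K=\mathfrak D\cap T\widetilde S$, an involutive distribution of rank $k$. This identifies $\widetilde N$ with $K^*$, and the invariant sections of $K$ with the sections of $A$.

In foliated coordinates $(x^i,q^a)$, with $K=\langle\partial_{q^a}\rangle$, we have
$$\mathfrak D=\{(X,\xi_idx^i):dx^j(X)=\xi_iZ^{ij}\}$$
for a Poisson matrix $Z(x)$.

Let $G$ be an invariant complement to $K$, with projection $\theta:T\widetilde S\to K$. Let $\alpha_G=\langle y,\theta\rangle$ be the corresponding tautological $1$-form on $K^*$, which is homogeneous. Locally write
$$\theta=\theta^a\partial_{q^a},\qquad\theta^a=dq^a+\Gamma^a_idx^i,\qquad G_i=\partial_{x^i}-\Gamma_i^a\partial_{q^a},$$
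so that $\alpha_G=y_a\theta^a$. Put
$$H_i=G_i+y_a\frac{\partial\Gamma^a_i}{\partial q^b}\,\partial_{y_b},\qquad F_{ij}=y_a\,d\theta^a(G_i,G_j).$$
The vector fields $H_i$ have weight $0$. The *curvature* $F$ has weight $1$.

The next proposition is a homogeneous version of Gotay's theorem [Go]. See [CZ, G1] for the Poisson case and [V, Sc] for the Jacobi setting. Formula (3.1) is a coupling formula in the sense of [Vo]. We include a proof because we need equivariance.

**Proposition 3.3.** *For every $G$, a change of neighborhood transforms $\Pi$ into $\Pi_G=(\pi^!\mathfrak D)^{d\alpha_G}$. Explicitly,*
$$\Pi_G=\partial_{q^a}\wedge\partial_{y_a}+\tfrac12W^{ij}H_i\wedge H_j,\qquad W=(1+ZF)^{-1}Z.\tag{3.1}$$

*Proof.* Lemma 2.6, with $\chi=0$, transforms $\Pi$ into $(\pi^!\mathfrak D)^{d\beta}$, where $\beta$ vanishes at the points of $\widetilde S$. For any such form $\beta$, define a pairing of $\widetilde N$ with $K$ by $b_\beta(e,X)=d\beta(e,X)$. We claim that $(\pi^!\mathfrak D)^{d\beta}$ is Poisson along $\widetilde S$ iff $b_\beta$ is non-degenerate.

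A vector $X+e\in T\widetilde S\oplus\widetilde N$ lies in the kernel of this Dirac structure iff
$$\pi^*\xi+\iota_{X+e}d\beta=0\quad\text{for some }(X,\xi)\in\mathfrak D.$$
Note that $\xi|_K=0$ and that $d\beta$ pulls back to zero on $\widetilde S$. Suppose $b_\beta$ is non-degenerate. Evaluating the equation on $K$ gives $e=0$. Evaluating on $T\widetilde S$ then gives $\xi=0$, so $X\in K$. Evaluating on $\widetilde N$ finally gives $X=0$. Conversely, any $X\in K$ with $b_\beta(-,X)=0$ lies in the kernel. This proves the claim.

After an equivariant linear automorphism of $\widetilde N$, we may thus assume that $b_\beta$ is the duality pairing, which is $b_{\alpha_G}$. By the claim, Lemma 1.5 applies to the family $\beta+t(\alpha_G-\beta)$. This proves the first assertion.

A direct computation gives
$$\iota_{\partial_{y_a}}d\alpha_G=\theta^a,\qquad\iota_{\partial_{q^b}}d\alpha_G=-dy_b+y_a\frac{\partial\Gamma^a_j}{\partial q^b}dx^j,\qquad\iota_{H_i}d\alpha_G=F_{ij}dx^j.$$
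The first two forms annihilate the $H_i$, and $\Pi_G^\sharp$ sends them to $\partial_{y_a}$ and $\partial_{q^b}$. Moreover $\Pi_G^\sharp$ sends $(\xi(1+ZF))_jdx^j$ to $(\xi Z)^jH_j$ for every row vector $\xi$. This is (3.1). ∎

Setting $y=0$ in (3.1) shows that $\operatorname{rank}Z\le2r$.

### 3.3. Complements with decomposable curvature

The following approximation uses Nash's method of successive rapid oscillations [N]. For scalar forms, the expression $d\sigma+u\,dv$ is the Clebsch form of fluid mechanics; see [CKPS] for related approximations. Fix metrics on $A$ and $TS$, and a linear connection $\nabla$ on $A$.

**Lemma 3.4.** *Let $a\in\Omega^1(S,A)$ and $b\in\Gamma(A)$, and let $\varepsilon$ be a positive continuous function on $S$. There are $\sigma,u\in\Gamma(A)$ and $v\in C^\infty(S)$ such that*
$$|\sigma|<\varepsilon,\qquad|u-b|<\varepsilon,\qquad|\nabla\sigma+u\,dv-a|<\varepsilon.$$

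*Proof.* Write $a=\sum_{j\ge1}s_j\,d\phi_j$, a locally finite sum with $s_j\in\Gamma(A)$ compactly supported and $\phi_j\in C^\infty(S)$. Choose compactly supported functions $\chi_j$, equal to $1$ near $\operatorname{supp}s_j$, with locally finite supports.

Start from $(\sigma,u,v)=(0,b,0)$. At step $j$, dropping the index, set
$$\begin{aligned}
v'&=v+\lambda^{-1}\chi\sin(\lambda^2\phi),\\
u'&=u+2\lambda^{-1}\cos(\lambda^2\phi)\,s,\\
\sigma'&=\sigma-(v'-v)\,u-\tfrac12\lambda^{-2}\sin(2\lambda^2\phi)\,s.
\end{aligned}$$
As $\lambda\to\infty$, with $\sigma,u,v$ fixed, we have
$$\begin{aligned}
\nabla\sigma'&=\nabla\sigma-u\,d(v'-v)-\cos(2\lambda^2\phi)\,s\,d\phi+O(\lambda^{-1}),\\
u'\,dv'&=u\,dv+u\,d(v'-v)+2\cos^2(\lambda^2\phi)\,s\,d\phi+O(\lambda^{-1}).
\end{aligned}$$
Adding the two lines gives
$$\nabla\sigma'+u'\,dv'=\nabla\sigma+u\,dv+s\,d\phi+O(\lambda^{-1}).$$
This error and the increments of $\sigma$ and $u$ are uniformly $O(\lambda^{-1})$ and are supported in $\operatorname{supp}\chi$. Choose $\lambda$ so large that all three are smaller than $2^{-j}\varepsilon$. By local finiteness the process stabilizes near each point, and the limit has the required properties. ∎

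**Proposition 3.5.** *If $A$ carries a Haefliger structure, there is an invariant complement $G$ whose curvature $F$ has rank at most $2$ at every point of $\widetilde N$.*

*Proof.* Choose a metric on $\ell^*$ and put $\rho=\log|\cdot|$ on $\widetilde S$. The form $d\rho$ is invariant and $d\rho(\mathcal E)=1$. So the projection along any fixed invariant complement can be written as
$$\theta_0=a_0+b\,d\rho,\qquad a_0\in\Omega^1(S,A),\quad b\in\Gamma(A).$$

Near the zero section of $A$, let $\vartheta$ be the projection of $TA$ onto the vertical bundle along the given foliation. It agrees on vertical vectors with the vertical projection defined by $\nabla$. Therefore, for small sections $\sigma$,
$$\sigma^*\vartheta=\nabla\sigma+c\circ\sigma,$$
where $c$ is a smooth fiber-preserving map to $T^*S\otimes A$.

Apply Lemma 3.4 with $a=a_0-c\circ\mathbf 0$, and put
$$w=\rho+v,\qquad\theta'=\sigma^*\vartheta+u\,dw.$$
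The invariant $K$-valued form $\theta'$ is as close to $\theta_0$ as we wish, pointwise. For $\varepsilon$ small it restricts to an automorphism of $K$. So $G=\ker\theta'$ is an invariant complement.

Locally the foliation is given by a submersion $f$ to $\mathbb R^k$, and $\vartheta=B\,df$ with $B$ invertible. Put $h=f\circ\sigma$ and $\bar u=(B\circ\sigma)^{-1}u$. Then $G$ is the common kernel of the forms $dh^b+\bar u^b\,dw$. Its projection has components $\theta^a=C^a_b\,(dh^b+\bar u^b\,dw)$ for some matrix $C$. Restricting $d\theta^a$ to $G$ gives
$$F=\bigl(y_aC^a_b\,d\bar u^b\bigr)\wedge dw\,\big|_G,$$
which is decomposable. ∎

### 3.4. The number of multi-brackets: the proofs

For skew-symmetric matrices $Z$ and $F$ there is the classical identity
$$\det(1+ZF)=Q^2,\qquad Q=\sum_{I}(-1)^{|I|/2}\operatorname{Pf}(Z_I)\operatorname{Pf}(F_I),\tag{3.2}$$
where $I$ runs over the index sets of even cardinality, including the empty one.

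In our situation $Q$ is independent of the coordinates. It is also invariant, because $Z$ and $F$ have degrees $-1$ and $1$ for the $\mathbb R^\times$-action. So $Q$ is a fiber-wise polynomial function on $NS$, with $Q|_S=1$.

*Proof of Theorem 3.1.* Take any $G$ and apply Proposition 3.3. Since $\operatorname{rank}Z\le2r$, the polynomial $Q$ has degree at most $r$ in $F$. Differentiating (3.2) in a skew direction $\dot F$ gives
$$2\dot Q=Q\operatorname{tr}(W\dot F).$$
The matrix $W$ is skew. So the entries of $QW$ are, up to sign, the partial derivatives of $Q$ with respect to the entries of $F$. They have degree at most $r-1$.

By (3.1), $\Pi'=Q\,\Pi_G$ is polynomial of weight at most $r-1$. Hence (2.1) has weight at most $2r-1$. Lemma 2.5 and (1.1) complete the proof. ∎

*Proof of Theorem 3.2.* Take $G$ from Proposition 3.5 and apply Proposition 3.3. Since $F$ has rank at most $2$, (3.2) reduces to $Q=1+p$, with $p=p^ay_a$ fiber-wise linear.

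Write $F=\mu\nu^T-\nu\mu^T$ at a point. Then $p=-\mu^TZ\nu$ and $FZF=pF$. Consequently
$$W=Z-\frac{ZFZ}{1+p}.$$

Make the projective change of neighborhood
$$y'=\frac{y}{1+p(y)},$$
which is equivariant because $p$ is invariant. We have $(1+p(y))^{-1}=1-p(y')$ and $F(y)/(1+p(y))=F(y')$.

Let $R=y'_a\partial_{y'_a}$. By the chain rule, $\partial_{y_a}$ becomes $(1-p)(\partial_{y'_a}-p^aR)$, and any vector field $V$ of weight $0$ becomes $V-(Vp)R$. In these expressions $y'$ is substituted for $y$. Dropping the primes, (3.1) becomes
$$\begin{aligned}
&(1-p)\bigl(\partial_{q^a}-(\partial_{q^a}p)R\bigr)\wedge\bigl(\partial_{y_a}-p^aR\bigr)\\
&\qquad+\tfrac12(Z-ZFZ)^{ij}\bigl(H_i-(H_ip)R\bigr)\wedge\bigl(H_j-(H_jp)R\bigr).
\end{aligned}$$
This bivector is polynomial. Since $R$ has weight $0$ and $R\wedge R=0$, the first line has weight at most $1$ and the second at most $2$. By (1.1), $\mathfrak m_n=0$ for $n>4$.

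This argument did not use Lemma 2.5. If $M$ is Poisson, we may therefore run it on $M$ itself instead of $\widetilde M$, with no group action and with $b=0$ and $\rho=0$. It then produces an ordinary tubular neighborhood. ∎

## 4. Two examples in the symplectic setting

Both examples are compact hypersurfaces, so Theorem 3.2 applies to them. The first shows that the ternary bracket cannot always be removed. The second shows that the neighborhood of Theorem 3.2 must in general break the symmetries of $S$.

### 4.1. A first example: two brackets do not suffice

Let $\omega_0$ be the form on $\mathbb S^2=\mathbb S^3/\mathbb S^1$ obtained by reducing the unit sphere of $\mathbb C^2$. Consider
$$S=\mathbb S^3\times\mathbb S^2\subset\mathbb C^2\times(\mathbb S^2,-\omega_0).$$
Its reduction is $\varpi:S\to B=(\mathbb S^2,\omega_0)\times(\mathbb S^2,-\omega_0)$. The diagonal $\Delta\subset B$ is Lagrangian, and $\varpi^{-1}(\Delta)\to\Delta$ is the Hopf bundle.

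**Proposition 4.1.** *For every fat tubular neighborhood of $S$, one has $\mathfrak m_3\ne0$.*

*Proof.* Suppose $\mathfrak m_3=0$. By the $L_\infty$ identities, the bi-derivation
$$\{f,g\}_S=-\mathfrak m_2(f,g)=\{\pi^*f,\pi^*g\}|_S$$
satisfies the Jacobi identity. So it is a Jacobi structure on the trivial line bundle over $S$.

On functions pulled back from $B$ it is the reduced Poisson bracket, because the latter can be computed with arbitrary extensions to $M$. Thus, for $f\in C^\infty(B)$, the Hamiltonian vector field $X_f$ of $\varpi^*f$ projects to that of $f$. Moreover $[X_f,X_g]=X_{\{f,g\}}$.

Let $f$ vanish on $\Delta$. Then $X_f$ is tangent to $\varpi^{-1}(\Delta)$. Its value at a point of $\varpi^{-1}(\Delta)$ depends only on $df\in N^*\Delta$, and it does so linearly. These vector fields therefore span a distribution that projects isomorphically onto $T\Delta$.

This distribution is involutive, because functions vanishing on $\Delta$ form a Lie subalgebra. So it is a flat Ehresmann connection on the Hopf bundle. But a flat bundle with compact fibers over $\mathbb S^2$ is trivial, a contradiction. ∎

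### 4.2. A second example: the cost of symmetry

Let $r\ge2$ and $B=(\mathbb S^2)^r$. Let $\omega_i$ be the invariant form of area $1$ on the $i$-th factor. Let $S=(\mathbb S^3)^r/\mathbb T^{r-1}\to B$ be the circle bundle whose invariant connection $\theta$ has $d\theta=\sum_i\omega_i$. Embed $S$ as $\{t=0\}$ in
$$M=S\times(-1,1),\qquad\Omega=\sum_{i=1}^r(i+t)\,\omega_i+dt\wedge\theta.$$
The group $SU(2)^r$ preserves $\Omega$ and acts transitively on $S$. The integer $r$ is the one appearing in Theorem 3.1.

**Proposition 4.2.** *Among $SU(2)^r$-equivariant fat tubular neighborhoods, the least $N$ such that $\mathfrak m_n=0$ for all $n>N$ is $N=r+1$.*

*Proof.* Rescale the obvious neighborhood by $g=\prod_i(1+t/i)$. By (2.2) the result has weight at most $r-1$. So $N\le r+1$.

Conversely, an equivariant neighborhood has the form $(x,y)\mapsto(\gamma_y(x),t(y))$, with a rescaling factor $g(y)$. Here $\gamma_y$ is equivariant, $\gamma_0=\mathrm{id}$ and $t'(0)\ne0$. The stabilizer of $x$ has finitely many fixed points in $B$. By continuity, $\gamma_y$ therefore covers the identity of $B$.

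It follows that the bivector part of $J$ projects to $B$ as
$$\sum_ip_i(y)\,\omega_i^{-1},\qquad p_i=\frac{g}{i+t}.$$
Suppose $\mathfrak m_n=0$ for $n>N$, and pass to formal power series in $y$. Then each $p_i$ is a non-zero polynomial of degree at most $N-2$.

From $(1+t)/(2+t)=p_2/p_1$ we get $t=U/V$, with $U$ and $V$ coprime polynomials, not both constant. The polynomials $iV+U$ are pairwise coprime, and at most one of them is constant. The product $p_i\,(iV+U)=gV$ does not depend on $i$. So $p_i$ is divisible by $\prod_{j\ne i}(jV+U)$.

Choose $i$ so that all these factors are non-constant. Then $N-2\ge\deg p_i\ge r-1$. ∎
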